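\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\HH}{{\cal H}}
\newcommand{\pf}{\noindent{\it Proof: }}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}
\begin{document}
\title{Junction Conditions Across Lipschitz Hypersurfaces in Spacetime.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the junction conditions for hypersurfaces of arbitrary and changing causal character from $C^3$ boundaries to boundaries which are only {\it Lipschitz}. This class contains all achronal boundaries and allows dense sets of creases. We show that the {\it preliminary junction conditions} of Mars and Senovilla, imposed almost everywhere for a pair of Lipschitz riggings, are necessary and sufficient for the existence of a Lipschitz matched metric. No further condition is needed at the non-smooth points. We compute the singular part of the Riemann tensor, prove the distributional Bianchi identity, and show that the {\it proper junction conditions} hold if and only if the metric is $C^{1,1}$ in a suitable atlas. The corresponding criterion for $C^{k,1}$ and $C^\infty$ metrics is obtained with no loss of derivatives. These results hold in every dimension and signature, and they fail for H\"older riggings. Finally, we find that at most one of the six classical discontinuities of the Riemann tensor survives at a crease, and none in vacuum. Two smooth vacuum spacetimes which are properly matched across a nowhere smooth hypersurface are therefore matched to all orders.
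\end{abstract}

\section{Introduction.}
This paper has two aims. The first is to decide when two spacetimes can be matched across a hypersurface which is only Lipschitz. The second is to find which discontinuities of the gravitational field such a hypersurface can carry.

Hypersurfaces of this regularity are hard to avoid. Every achronal boundary is Lipschitz \cite{HE}, and in general it is nothing better. Event horizons have creases and corners \cite{GR}, and there are Cauchy and event horizons whose points of non-differentiability are dense \cite{CG}. A body with an edge traces a non-smooth world tube. Even one of the motivating examples of \cite{MS}, a spacelike region joined to the boundary of its causal future, generally has an edge where its two parts meet.

The junction conditions go back to Darmois \cite{Da}, Lichnerowicz \cite{L} and Israel \cite{I} for non-null hypersurfaces, and the null case was treated in \cite{CD,BI}. Mars and Senovilla \cite{MS} allowed the causal character to change from point to point. Working with $C^3$ boundaries and a transverse vector field, the rigging, they showed that the curvature has no singular part exactly when a certain tensor $\HH_{ab}$ agrees on both sides, and that the metric can then be made $C^1$. The need to assume suitably oriented riggings at null points was recognized in \cite{MSV}. Later work has given an abstract formulation \cite{M}, the shell equations \cite{S1}, the Lipschitz regularity of the matched metric \cite{MOS}, and extensions to weakly regular metrics \cite{LM} and to other theories of gravity \cite{S2}. In these papers the hypersurface is smooth, or at least several times differentiable. Boundaries with a corner were considered by Taylor \cite{T}. In a different direction, Reintjes and Temple \cite{RT} showed that a Lipschitz metric with bounded curvature can be made $W^{2,p}$ for every finite $p$. Their theorem needs no hypersurface, but it starts from a chart in which the metric is already Lipschitz, and it does not reach $C^{1,1}$. We know of no earlier junction theorem for general Lipschitz boundaries.

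The classical construction breaks down for such boundaries. In coordinates adapted to the rigging the components of the metric are merely bounded. Moreover, the tangent spaces of the two sides are identified only almost everywhere, by means of discontinuous frames, and a set of measure zero can hide a conical singularity. Our main observation is that matching a single Lipschitz rigging forces the whole identification of tangent spaces to be Lipschitz. This follows from a rigidity estimate given in Sect.3. Whitney's extension theorem then supplies the charts that the rigging no longer provides.

In Sect.4 we characterize the existence of a Lipschitz matched metric (Theorem \ref{prelim}). Sect.5 contains the distributional curvature (Theorem \ref{shell}) and the main result, the junction conditions of every order (Theorem \ref{main}). The physical implications are derived in Sect.6. As in \cite{MS}, we match two regions, and the identification of their boundary points is regarded as given.

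\section{General Definitions and Basic Results.}
Let $M^\pm$ be smooth manifolds of dimension $N\geq2$ with non-degenerate, locally Lipschitz metrics $g^\pm$. The signature is arbitrary until Sect.6. We write $C^{k,1}$ for functions whose derivatives of order $k$ are locally Lipschitz, with the convention $C^{\infty,1}=C^\infty$. Norms and balls are Euclidean, in a chart, and $C$ denotes a locally uniform constant.

Let $V^\pm\subset M^\pm$ be closed sets with Lipschitz boundaries $\Sigma^\pm$. This means that near each boundary point there is a chart in which $V^\pm$ is one of the two closed sides of a Lipschitz graph $x^0=u(x^1,\dots,x^{N-1})$. Let $\phi:\Sigma^+\to\Sigma^-$ be a locally bi-Lipschitz homeomorphism. Identifying points through $\phi$ gives a topological manifold $V$, divided by a hypersurface $\Sigma$.

We parametrize $\Sigma$ locally by the graph coordinates $\xi^a$ of $\Sigma^+$, so that the two imbeddings are $x_+(\xi)$ and $x_-(\xi)=\phi(x_+(\xi))$. By Rademacher's theorem, the tangent vectors $e_a^\pm=\partial_ax_\pm$ exist and are independent almost everywhere (a.e.). The same is then true of the normal one-forms $n^\pm$. We take $n^+$ positive on vectors entering $V^+$, and $n^-$ positive on vectors leaving $V^-$. Nothing is assumed about their causal character.

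A {\it $C^{k,1}$ matching}, $0\leq k\leq\infty$, is a maximal $C^{k+1,1}$ atlas on $V$ together with a $C^{k,1}$ metric $g$, with the following property: each inclusion $V^\pm\to V$ extends locally to a $C^{k+1,1}$ diffeomorphism between open sets, and pulls $g$ back to $g^\pm$ on $V^\pm$.

A {\it rigging} of $\Sigma^\pm$ is a locally Lipschitz vector field $\ell^\pm$ along it such that, locally, $n^\pm(\ell^\pm)\geq c|n^\pm|$ a.e.\ for some $c>0$. This condition does not depend on the chart. Riggings always exist, since one can patch together the fields $\pm\partial_0$ of the graph charts.

\begin{lemma}\label{collar}
In a chart, the map $\Psi_\pm(t,\xi)=x_\pm(\xi)+t\ell^\pm(\xi)$ is a bi-Lipschitz homeomorphism from a neighbourhood of $(0,\xi_0)$ onto a neighbourhood of $x_\pm(\xi_0)$. The region $t>0$ lies inside $V^+$, respectively outside $V^-$, and the region $t<0$ lies on the other side.
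\end{lemma}
\pf Drop the signs and put $v=\ell(\xi_0)$. Choose the sign in $f=\pm(x^0-u)$ so that $df$ is a positive multiple of $n$. Near $x(\xi_0)$ we have $df(v')\geq c'>0$ a.e.\ for all $v'$ close to $v$. Thus $f$ increases at a definite rate along lines parallel to $v'$. This gives the statement about the sides, and shows that $\Sigma$ is a Lipschitz graph in the direction $v$. Hence $(t,\xi)\mapsto x(\xi)+tv$ is bi-Lipschitz. The map $\Psi$ differs from it by $t(\ell(\xi)-v)$, whose Lipschitz constant is as small as we wish on a small neighbourhood. So $\Psi$ is bi-Lipschitz, and it is open by invariance of domain.\eop

We shall use Whitney's extension theorem in the following form (\cite{W}, and \cite{St}, Ch.VI). Let $f_0,\dots,f_m$ be bounded functions on a compact set $E\subset\mathbb R^N$, with $f_j$ taking values in the symmetric $j$-linear forms, and put
\[
\rho_j(p,q)=f_j(q)-\sum_{i=0}^{m-j}\frac1{i!}f_{j+i}(p)(q-p)^i .
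\]
If $|\rho_j(p,q)|\leq C|p-q|^{m+1-j}$ on $E$ for all $j\le m$, there is a $C^{m,1}$ function $f$ on $\mathbb R^N$ with $D^jf=f_j$ on $E$. If an infinite sequence $f_j$ satisfies these estimates for every $m$, there is a $C^\infty$ such function.

\begin{lemma}\label{whitney}
Let $1\leq m\leq\infty$, and let the symmetric forms $f_j$, $0\le j\leq m$, be Lipschitz on a coordinate piece of $\Sigma^+$. Suppose that $\partial_af_j=f_{j+1}(e_a^+,\cdot,\dots,\cdot)$ a.e.\ for $j<m$. Then, near each point, there is a $C^{m,1}$ function $f$ with $D^jf=f_j$ on $\Sigma^+$.
\end{lemma}
\pf It suffices to check Whitney's estimates for finite $m$. Let $E$ be the graph over a closed ball. Join $p,q\in E$ by the lift $\gamma$ of a straight segment, which has length at most $C|p-q|$. By Fubini's theorem, for almost all pairs $(p,q)$ we have $\frac{d}{ds}\rho_j(p,\gamma)=\rho_{j+1}(p,\gamma)(\dot\gamma,\cdot,\dots,\cdot)$ for a.e.\ $s$ and all $j<m$. Also $\rho_j(p,p)=0$ and $|\rho_m(p,\gamma)|\leq C|p-q|$. Successive integrations give the estimates for these pairs, and continuity gives them for all pairs.\eop

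\begin{lemma}\label{paste}
If two $C^{m,1}$ functions have the same derivatives up to order $m$ on a Lipschitz hypersurface, the function equal to the first on one side and to the second on the other is $C^{m,1}$.
\end{lemma}
\pf By subtraction, we must consider $\theta f$, where $\theta$ is the indicator function of one side. If $f$ is Lipschitz and vanishes on the hypersurface, then $\theta f$ is Lipschitz, because every short segment joining the two sides meets the hypersurface. If $f$ is $C^1$ and $df$ also vanishes there, then $\theta f$ is $C^1$ with differential $\theta\,df$. Now iterate.\eop

\section{Maps Which Are Almost Isometries.}
The two results of this section are auxiliary. In Euclidean signature they go back to John \cite{J} and Reshetnyak \cite{Re}. The stability of Lorentz transformations and of pseudo-isometries was studied by Gurov \cite{Gu}, and Braun \cite{Br} has recently proved the regularity of time-oriented bi-Lipschitz isometries between rough Lorentzian metrics. We give direct proofs of the statements we need, which involve no hypothesis on the signature or on time orientation.

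Let $\eta$ be a constant diagonal metric on $\mathbb R^N$ with entries $\pm1$, used to raise indices. Put $\Box=\partial^\mu\partial_\mu$ and $Q(f,h)=\partial^\mu f\,\partial_\mu h$. Consider an $L$-bi-Lipschitz map $F$ from a ball into $\mathbb R^N$ such that
\begin{equation}
|DF^T\eta\,DF-\eta|\leq\epsilon\quad\mbox{a.e.}\label{almost}
\end{equation}
Then $(DF)^{-1}=\eta^{-1}DF^T\eta+O(\epsilon)$ and $|\det DF|=1+O(\epsilon)$, with constants depending only on $L$ and $N$. The sign of $\det DF$ is a.e.\ constant, since it equals the local degree of an injective map on a connected set. The cofactor matrix $\det DF\,(DF)^{-1}$ of a Lipschitz map is divergence-free (the Piola identity). Therefore
\begin{equation}
Q(F^A,F^B)=\eta^{AB}+O(\epsilon),\qquad\Box F^A={\rm div}\,E^A,\qquad|E^A|\leq C\epsilon ,\label{wave}
\end{equation}
for some bounded vector fields $E^A$. For any Lipschitz map $w$ with $\Box w^A={\rm div}\,E^A$, the product rule gives, in the sense of distributions,
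\begin{equation}
2Q(w^A,w^B)=\Box(w^Aw^B)-{\rm div}(w^AE^B+w^BE^A)+dw^A(E^B)+dw^B(E^A).\label{null}
\end{equation}

\begin{lemma}\label{exact}
If (\ref{almost}) holds with $\epsilon=0$, then $F$ is affine.
\end{lemma}
\pf Now $\Box F^A=0$. Smooth solutions $f,h$ of the wave equation satisfy
\[
\partial_\mu\left(\partial^\mu f\,\partial^\nu h+\partial^\mu h\,\partial^\nu f-\eta^{\mu\nu}Q(f,h)\right)=0 ,
\]
and by mollification so do Lipschitz solutions. Since $Q(F^A,F^B)$ is constant,
\[
\int\left(\partial^\mu F^A\partial^\nu F^B+\partial^\mu F^B\partial^\nu F^A\right)\partial_\mu\chi\,dx=0
\]
for every Lipschitz $\chi$ of compact support. Take $\chi=\zeta\circ F$, with $\zeta$ a test function on the image of $F$, and put $G=F^{-1}$. Then $\partial^\mu F^A\partial_\mu\chi=(\partial^A\zeta)\circ F$ and $\partial^\nu F^B=(\partial^BG^\nu)\circ F$. As $|\det DF|=1$, changing variables gives
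\[
\int(\partial^A\zeta\,\partial^BG^\nu+\partial^B\zeta\,\partial^AG^\nu)\,dy=0 .
\]
Thus $\partial^A\partial^BG^\nu=0$, and $G$ is affine.\eop

\begin{proposition}\label{stab}
There is a constant $C(L,N)$ with the following property. If an $L$-bi-Lipschitz map $F$ satisfies (\ref{almost}) on the ball $B_2$ of radius $2$, then there is an affine map $A$ with $|F-A|\leq C\epsilon$ on the concentric ball $B_1$.
\end{proposition}
\pf Define
\[
\beta(F;x,r)=\frac1r\inf_{A\ {\rm affine}}\ \sup_{B(x,r)}|F-A|,\qquad
b(F)=\sup_{B(x,2r)\subset B_2}\beta(F;x,r)\leq L .
\]
We prove that $b(F)\leq C\epsilon$. If this is false, there are maps $F_j$ with $b_j\equiv b(F_j)>j\epsilon_j$. Then $\epsilon_j\to0$ and $\epsilon_j/b_j\to0$. Choose a ball on which $\beta\geq b_j/2$ and rescale it to $B_1$, rescaling the target by the same factor. This changes neither $L$ nor $\epsilon_j$, so we may assume
\begin{equation}
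F_j(0)=0,\quad\beta(F_j;0,1)\geq b_j/2,\quad\beta(F_j;x,r)\leq b_j\ \mbox{ if }B(x,2r)\subset B_2.\label{norm}
\end{equation}
We pass to subsequences freely. The maps $F_j$ converge uniformly to a bi-Lipschitz map $F$. By (\ref{wave}) we have $\Box F=0$, and the limit of (\ref{null}) with $w=F_j$ is $\Box(F^AF^B)=2\eta^{AB}$. Applying (\ref{null}) to $F$ itself gives $Q(F^A,F^B)=\eta^{AB}$, which is (\ref{almost}) with $\epsilon=0$. By Lemma \ref{exact}, $F$ is affine. Hence $b_j\to0$.

Let $A_j$ be a best affine approximation of $F_j$ on $B_1$, and put $w_j=F_j-A_j$, $v_j=w_j/b_j$. The linear parts of $A_j$ converge to the invertible matrix $DF$. The maps $w_j$ are uniformly Lipschitz, and $|v_j|\leq1$ on $B_1$.

We claim that the $v_j$ are equicontinuous on $\overline B_1$. For $x\in\overline B_1$ and $r\leq1/2$, (\ref{norm}) gives an affine map $a_r$ with $|v_j-a_r|\leq r$ on $B(x,r)$. The map $a_{1/2}$ is bounded by $3/2$ on $B(x,1/2)\cap B_1$, which contains a ball of radius $1/4$. So $|Da_{1/2}|\leq C$. Comparing $a_r$ and $a_{r/2}$ on $B(x,r/2)$ gives $|Da_r-Da_{r/2}|\leq C$. Hence, for dyadic $r$, we have $|Da_r|\leq C\log(1/r)$, and the oscillation of $v_j$ on $B(x,r)$ is at most $Cr\log(1/r)$. This proves the claim. Thus $v_j\to v$ uniformly on $\overline B_1$, and $\beta(v;0,1)\geq1/2$.

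Introduce the constant vector fields $X_j^A=(\partial^\mu A_j^A)\partial_\mu$, which converge to a basis $X^A$. The first relation in (\ref{wave}) reads
\[
X_j^Av_j^B+X_j^Bv_j^A+b_j^{-1}Q(w_j^A,w_j^B)=c_j^{AB}+O(\epsilon_j/b_j)
\]
with constants $c_j^{AB}$. Since $\Box w_j=\Box F_j$, we may apply (\ref{null}) to $w_j$. After division by $b_j$, its right-hand side becomes
\[
b_j\Box(v_j^Av_j^B)-{\rm div}(v_j^AE_j^B+v_j^BE_j^A)+O(\epsilon_j/b_j),
\]
which tends to zero in distributions on $B_1$. Differentiating the previous equation and passing to the limit, we find that $X^Av^B+X^Bv^A$ is constant. Then $X^CX^Av^B$ is symmetric in $C,A$ and antisymmetric in $A,B$, so it vanishes. Thus $v$ is affine, contradicting $\beta(v;0,1)\geq1/2$.\eop

\section{Preliminary Junction Conditions.}
We say that two riggings $\ell^\pm$ satisfy the {\it preliminary junction conditions} if, almost everywhere on $\Sigma$,
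\begin{equation}
\begin{gathered}
g^+(e_a^+,e_b^+)=g^-(e_a^-,e_b^-),\\
g^+(\ell^+,e_a^+)=g^-(\ell^-,e_a^-),\qquad g^+(\ell^+,\ell^+)=g^-(\ell^-,\ell^-).
\end{gathered}\label{pjc}
\end{equation}
These are the equations of \cite{MS,MSV}. They say that the linear map $\Theta$ defined a.e.\ by
\begin{equation}
\Theta e_a^+=e_a^-,\qquad\Theta\ell^+=\ell^-\label{Theta}
\end{equation}
is an isometry. In particular, $g^\pm$ have the same signature along $\Sigma$. From its definition, $\Theta$ is only bounded and measurable. The next theorem is the key to all that follows.

\begin{theorem}\label{rigid}
If (\ref{pjc}) holds, then $\Theta$ agrees a.e.\ with a locally Lipschitz field of isometries $T_pM^+\to T_{\phi(p)}M^-$ defined on all of $\Sigma^+$.
\end{theorem}
\pf The derivatives of the maps $\Psi_\pm$ of Lemma \ref{collar} are $\ell^\pm$ and $e_a^\pm+t\,\partial_a\ell^\pm$. Since $g^\pm$ are Lipschitz, (\ref{pjc}) gives $\Psi_+^*g^+-\Psi_-^*g^-=O(t)$ a.e. Consider the bi-Lipschitz map $F=\Psi_-\circ\Psi_+^{-1}$, which extends $\phi$. If $p\in\Sigma^+$, then $|t|\leq Cr$ on $B(p,r)$. Freezing the coefficients, we obtain
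\[
|DF^Tg^-(\phi(p))\,DF-g^+(p)|\leq Cr\quad\mbox{a.e. on }B(p,r).
\]
The two constant metrics can be brought to the form $\eta$ by linear maps which are locally uniformly bounded, together with their inverses. After rescaling, Proposition \ref{stab} gives, for all small $r$, affine maps $A_{p,r}$ such that
\[
|F-A_{p,r}|\leq Cr^2\quad\mbox{on }B(p,r).
\]
It follows that $|DA_{p,r}-DA_{p,r/2}|\leq Cr$. Along dyadic radii, $DA_{p,r}$ therefore converges to a limit $\Theta(p)$, with $|DA_{p,r}-\Theta(p)|\leq Cr$. Hence
\begin{equation}
|F(x)-F(p)-\Theta(p)(x-p)|\leq C|x-p|^2\label{taylor}
\end{equation}
for all $x$ near $p$. Comparing (\ref{taylor}) for $p,q\in\Sigma^+$ on the ball $B(p,|p-q|)$ gives $|\Theta(p)-\Theta(q)|\leq C|p-q|$.

By (\ref{taylor}), $F$ is differentiable at every $p\in\Sigma^+$, with $DF(p)=\Theta(p)$. Differentiating $F\circ\Psi_+=\Psi_-$ at $t=0$ shows that this Lipschitz field satisfies (\ref{Theta}) a.e. It is thus an isometry a.e., and by continuity everywhere.\eop

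The map $\Theta$ depends only on $\phi$, and not on the riggings. To see this, consider an isometry which fixes the hyperplane $\ker n$ pointwise. It has the form $v\mapsto v+n(v)z$. Taking scalar products with the hyperplane shows that $z^\mu=c\,n^\mu$, and preservation of norms gives $c\,(2+c\,n\cdot n)=0$. If $c\neq0$, the map sends $n(v)$ to $-n(v)$ and so exchanges the two sides. Hence at almost every point there is at most one isometry which extends $d\phi$ and respects the orientations of $n^\pm$.

We now explain how an atlas is obtained from $\Theta$.

\begin{lemma}\label{atlas}
There is at most one $C^{k,1}$ matching. One exists if (\ref{pjc}) holds and, near each point of $\Sigma^+$, there is a $C^{k+1,1}$ map $\psi$ into $M^-$ with the following properties: $\psi=\phi$ and $D\psi=\Theta$ on $\Sigma^+$, and $\psi^*g^--g^+$ is $C^{k,1}$ and vanishes on $\Sigma^+$ with its derivatives up to order $k$.
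\end{lemma}
\pf For existence, take a coordinate neighbourhood $U$ on which $\psi$ is a diffeomorphism, such that $U\setminus\Sigma^+$ has two components and $\psi(U)\cap\Sigma^-=\phi(U\cap\Sigma^+)$. Since $D\psi\,\ell^+=\ell^-$, Lemma \ref{collar} shows that $\psi$ maps $U\setminus V^+$ onto the part of $\psi(U)$ interior to $V^-$. The map $U\to V$ given by the inclusion on $U\cap V^+$ and by $\psi$ on $U\setminus V^+$ therefore defines a chart of $V$. In this chart the metric is $g^+$ on one side and $\psi^*g^-$ on the other, so it is $C^{k,1}$ by Lemma \ref{paste}. Away from $\Sigma$ we keep the charts of $M^\pm$.

Let $\chi$ be the transition map between two charts across $\Sigma$. It is $C^{k+1,1}$ on each closed side. Its two one-sided differentials agree on $\Sigma$, because both charts identify the tangent spaces by $\Theta$. By Lemma \ref{paste}, $\chi$ is $C^{1,1}$. If $k\geq1$, then $\chi$ is an isometry between $C^{k,1}$ metrics, and the transformation law of the Christoffel symbols expresses $D^2\chi$ a.e.\ as a $C^{k-1,1}$ function of $(x,\chi,D\chi)$. By iteration, $\chi$ is $C^{k+1,1}$.

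Any matching identifies the tangent spaces along $\Sigma$ by a continuous field of isometries which extends $d\phi$ and respects the orientations. We have seen that this field is unique. The last paragraph therefore applies to charts taken from two different matchings, and proves uniqueness.\eop

\begin{theorem}\label{prelim}
A $C^{0,1}$ matching exists if and only if there are riggings satisfying the preliminary junction conditions (\ref{pjc}).
\end{theorem}
\pf Given a matching, the differentials of the two inclusions define a Lipschitz field of isometries $\Theta$. For any rigging $\ell^+$, the field $\ell^-=\Theta\ell^+$ is a rigging, and (\ref{pjc}) holds. Conversely, assume (\ref{pjc}). By Theorem \ref{rigid} and (\ref{Theta}), Lemma \ref{whitney} applies with $m=1$ to $f_0=\phi$ and $f_1=\Theta$. It gives a $C^{1,1}$ map $\psi$ which satisfies the hypotheses of Lemma \ref{atlas} with $k=0$.\eop

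Two examples in the Euclidean plane clarify the role of the riggings. Products with flat factors turn them into spacetimes. First, join a sector to the complement of a sector with a different angle. The first and second fundamental forms agree away from the vertex, but $\Theta$ is discontinuous there. By Theorem \ref{rigid}, no riggings satisfy (\ref{pjc}). The absence of conical singularities is thus already contained in our conditions.

Second, Lipschitz riggings cannot be replaced by $C^{0,\alpha}$ ones for any $\alpha<1$. Let $\Sigma^+$ be a straight line. Let $\Sigma^-$ be a unit-speed curve whose slope angle is a small multiple of a Cantor function of class $C^{0,\alpha}$, and let $\phi$ preserve arclength. The unit normals are $C^{0,\alpha}$ and satisfy (\ref{pjc}). Their derivatives vanish a.e., so they even satisfy condition (\ref{jc}) below. But $\Theta$ is the rotation by the slope angle, which is not Lipschitz, and no matching exists.

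\section{Junction Conditions.}
From now on $g^\pm$ are at least $C^{1,1}$ and (\ref{pjc}) holds. We identify tangent spaces by $\Theta$, and write $[\,\cdot\,]$ for the value from $V^+$ minus the value from $V^-$. Normalize $n(\ell)=1$, and let $\{n,\omega^a\}$ be the basis dual to $\{\ell,e_a\}$. Following \cite{MS}, put
\[
\HH^\pm_{ab}=g^\pm(\nabla^\pm_{e_a}\ell^\pm,e_b^\pm),\qquad[\HH_{\mu\nu}]=[\HH_{ab}]\,\omega^a_\mu\omega^b_\nu .
\]
These quantities are defined a.e.\ and are locally bounded.

Since $\Theta$ is Lipschitz, we can compare the two connections along $\Sigma$. For a Lipschitz vector field $Y$ along $\Sigma^+$, put $S_aY=\nabla^+_{e_a}Y-\Theta^{-1}\nabla^-_{e_a}(\Theta Y)$. In terms of the matrices of Christoffel one-forms $\Gamma^\pm$,
\begin{equation}
S_a=\Gamma^+(e_a^+)-\Theta^{-1}\left(\Gamma^-(e_a^-)\,\Theta+\partial_a\Theta\right).\label{S}
\end{equation}

\begin{lemma}\label{SH}
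The tensor $[\HH_{ab}]$ is symmetric, and almost everywhere
\[
g(S_aY,Z)=[\HH_{ab}]\left(n(Y)\,\omega^b(Z)-\omega^b(Y)\,n(Z)\right).
\]
\end{lemma}
\pf Both connections are metric, so $g(S_aY,Z)=-g(Y,S_aZ)$. Next, take the distributional exterior derivative of $dx_-=\Theta\,dx_+$. This gives $d\Theta\wedge dx_+=0$, that is, $(\partial_a\Theta)e_b=(\partial_b\Theta)e_a$ a.e. By (\ref{S}) and the symmetry of the Christoffel symbols, $S_ae_b=S_be_a$. Thus $g(S_ae_b,e_c)$ is symmetric in $a,b$ and antisymmetric in $b,c$, and it vanishes. The remaining components are $g(S_a\ell,\ell)=0$ and $g(S_a\ell,e_b)=-g(S_ae_b,\ell)=[\HH_{ab}]$.\eop

The matched metric is Lipschitz, so its Riemann tensor is a well-defined distribution $\underline R$ \cite{GT,LM}. Let $\theta$ be the indicator function of $V^+$, and define the measure $\delta$ on $\Sigma$ by $d\theta=n\,\delta$. We can now show that the formula of \cite{MS} holds on a Lipschitz hypersurface, with no further terms at the non-smooth points.

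\begin{theorem}\label{shell}
The Riemann distribution of the matching is $\underline R=\theta R^++(1-\theta)R^-+\delta H$, where
\begin{equation}
H_{\alpha\beta\lambda\mu}=n_\alpha\left([\HH_{\beta\lambda}]n_\mu-[\HH_{\beta\mu}]n_\lambda\right)+n_\beta\left([\HH_{\alpha\mu}]n_\lambda-[\HH_{\alpha\lambda}]n_\mu\right).\label{sing}
\end{equation}
The singular part vanishes if and only if
\begin{equation}
[\HH_{ab}]=0\quad\mbox{a.e. on }\Sigma .\label{jc}
\end{equation}
Moreover, $\underline R$ satisfies the second Bianchi identity, where the connection multiplying $\delta$ is the average of the two one-sided connections.
\end{theorem}
\pf Use a chart from Lemma \ref{atlas} and put $\Lambda=D\psi$. The connection matrix is $\Gamma=\theta\,\Gamma^++(1-\theta)\Gamma'$, where
\[
\Gamma'=\Lambda^{-1}(\psi^*\Gamma^-)\Lambda+\Lambda^{-1}d\Lambda .
\]
The entries of $\Gamma^+$ and $\Gamma'$ are finite sums of forms $f\,dh$ with $f,h$ Lipschitz, so the Appendix applies to them. Their curvatures are $R^+$ and $\Lambda^{-1}(\psi^*R^-)\Lambda$. Since $\Lambda=\Theta$ on $\Sigma$, the difference of their restrictions to $\Sigma$ is $S=S_a\,d\xi^a$. Formula (\ref{stokes}) gives
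\[
\underline R=d\Gamma+\Gamma\wedge\Gamma=\theta R^++(1-\theta)R^-+d\theta\wedge S .
\]
Lemma \ref{SH} turns the last term into (\ref{sing}). Contracting (\ref{sing}) with $\ell^\beta\ell^\lambda$ gives $[\HH_{\alpha\mu}]$, which proves the second assertion.

Finally, let $\overline\Gamma$ be the average of the two restrictions. The jump of the restriction of $\Gamma\wedge\Gamma$ is $S\wedge\overline\Gamma+\overline\Gamma\wedge S$. On each side we have $d(\Gamma\wedge\Gamma)=R\wedge\Gamma-\Gamma\wedge R$. Applying (\ref{stokes}) to $d\underline R=d(\Gamma\wedge\Gamma)$, we obtain these two bulk terms plus
\[
(d\theta\wedge S)\wedge\overline\Gamma-\overline\Gamma\wedge(d\theta\wedge S).
\]
This is the identity $d\underline R+\Gamma\wedge\underline R-\underline R\wedge\Gamma=0$.\eop

We call (\ref{pjc}) and (\ref{jc}) together the {\it proper junction conditions}. By Lemma \ref{SH}, (\ref{jc}) is equivalent to $S=0$, so it does not depend on the riggings. The following is our main result.

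\begin{theorem}\label{main}
Let $\Sigma^\pm$ be Lipschitz and let $g^\pm$ be $C^{k,1}$, with $1\leq k\leq\infty$. A $C^{k,1}$ matching exists if and only if there are riggings satisfying the proper junction conditions and, when $k\geq2$,
\begin{equation}
[\nabla^jR]=0\quad\mbox{on }\Sigma\qquad(0\leq j\leq k-2).\label{higher}
\end{equation}
The matching is then unique. In particular, for $k=1$ the following are equivalent:
\begin{enumerate}
\item The proper junction conditions hold for some pair of riggings.
\item There is a $C^{0,1}$ matching whose curvature has no singular part.
\item There is a $C^{1,1}$ matching.
\end{enumerate}
\end{theorem}
\pf In a $C^{k,1}$ matching, the Christoffel symbols and the tensors $\nabla^jR$ with $j\leq k-2$ are continuous. Together with Theorem \ref{prelim}, this proves necessity. Uniqueness is in Lemma \ref{atlas}, and the last statement follows from the first and from Theorems \ref{prelim} and \ref{shell}.

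For sufficiency we construct the map $\psi$ of Lemma \ref{atlas}. Following Cartan's classical method, we regard the coordinates $x^\mu$ of $M^+$, the coordinates $y^A$ of $M^-$ and a matrix $\Theta^A_\mu$ as independent variables. On this space define
\[
\Xi^A_{\mu\nu}=\Gamma^{+\rho}_{\mu\nu}(x)\,\Theta^A_\rho-\Gamma^{-A}_{BC}(y)\,\Theta^B_\mu\Theta^C_\nu,\qquad
D_\mu=\frac{\partial}{\partial x^\mu}+\Theta^A_\mu\frac{\partial}{\partial y^A}+\Xi^A_{\mu\nu}\frac{\partial}{\partial\Theta^A_\nu}.
\]
The coefficients of $D_\mu$ are $C^{k-1,1}$. Let $\hat\Sigma$ be the Lipschitz graph $\{(p,\phi(p),\Theta(p)):p\in\Sigma^+\}$. Equations (\ref{Theta}) and $S=0$ say that a.e.
\begin{equation}
\partial_a\phi^A=\Theta^A_\mu e_a^\mu,\qquad\partial_a\Theta^A_\nu=\Xi^A_{\mu\nu}e_a^\mu .\label{lift}
\end{equation}
Hence every $C^1$ function $f(x,y,\Theta)$ satisfies
\begin{equation}
\partial_a\left(f|_{\hat\Sigma}\right)=e_a^\mu\,D_\mu f\quad\mbox{a.e. on }\hat\Sigma .\label{chain}
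\end{equation}

For a word $J=\mu_1\dots\mu_j$ of length $|J|=j$, put $D_J=D_{\mu_1}\cdots D_{\mu_j}$. The functions $D_Jy$ are $C^{k+1-|J|,1}$ for $2\leq|J|\leq k+1$, and smooth for $|J|\le1$. We claim that on $\hat\Sigma$ they are symmetric in the letters of $J$. For $k=1$ this is just the symmetry of $\Xi$. For $k\geq2$, direct calculation gives
\begin{equation}
[D_\mu,D_\nu]=T^A{}_{\rho\mu\nu}\frac{\partial}{\partial\Theta^A_\rho},\qquad
T^A{}_{\rho\mu\nu}=\Theta^A_\sigma R^{+\sigma}{}_{\rho\mu\nu}-R^{-A}{}_{BCD}\,\Theta^B_\rho\Theta^C_\mu\Theta^D_\nu .\label{comm}
\end{equation}
Let $T^{(j)}$ be the same expression as $T$ with $\nabla^jR^\pm$ in place of $R^\pm$, each additional lower index of the second term being contracted with $\Theta$. On $\hat\Sigma$ it equals $\Theta[\nabla^jR]$.

Add to $D_\lambda$ the usual connection terms, using $\Gamma^{+\rho}_{\lambda\mu}$ for Greek indices and $\Gamma^{-A}_{BC}\Theta^B_\lambda$ for capital ones. By the definition of $\Xi$, the resulting derivation annihilates $\Theta$. It acts as $\nabla^+_\lambda$ on tensors of $M^+$ and as $\Theta^B_\lambda\nabla^-_B$ on tensors of $M^-$. Consequently
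\begin{equation}
D_\lambda T^{(j)}=T^{(j+1)}_\lambda+\mbox{terms linear in }T^{(j)}.\label{DT}
\end{equation}
By (\ref{higher}), it follows that $D_IT=0$ on $\hat\Sigma$ for $|I|\leq k-2$.

Now exchange two adjacent letters in a word $I\mu\nu J$ of length at most $k+1$. The change in $D_{I\mu\nu J}\,y$ is $D_I[D_\mu,D_\nu]D_Jy$. If $J$ is empty, this vanishes by (\ref{comm}). Otherwise $|I|\leq k-2$, and by the Leibniz rule every term contains a factor $D_{I'}T$ with $|I'|\leq k-2$. The claim follows.

By the claim and (\ref{chain}), the restrictions of $D_Jy$ to $\hat\Sigma$ satisfy the hypotheses of Lemma \ref{whitney} with $m=k+1$. We obtain a $C^{k+1,1}$ map $\psi$ such that
\begin{equation}
\partial_J\psi=(D_Jy)|_{\hat\Sigma}\quad\mbox{on }\Sigma^+,\qquad|J|\leq k+1 .\label{jets}
\end{equation}

It remains to compare the metrics. Put $P_{\mu\nu}=g^-_{AB}(y)\Theta^A_\mu\Theta^B_\nu-g^+_{\mu\nu}(x)$, which vanishes on $\hat\Sigma$. The derivation used above annihilates $P$, so $D_\lambda P$ is linear in $P$. Hence $D_JP=0$ on $\hat\Sigma$ for $|J|\leq k$. By the chain rule, $\partial_J\big(P(x,\psi,D\psi)\big)$ is a universal polynomial in the partial derivatives of $P$ and in $\partial_I(x,\psi,D\psi)$, $|I|\leq|J|$. The function $D_JP$ is the same polynomial with $D_I(x,y,\Theta)$ in their place. By (\ref{jets}) the two agree on $\Sigma^+$. Thus $\psi^*g^--g^+$ vanishes on $\Sigma^+$ with its derivatives up to order $k$, and Lemma \ref{atlas} completes the proof.\eop

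The matched metric is therefore as regular as the two given ones, although neither $\Sigma$ nor $\phi$ has been assumed $C^1$. For $k=1$ the conclusion cannot be raised to $C^2$, because the curvature may jump.

\section{Physical Implications of the Junction Conditions.}
Assume now that $g^\pm$ are Lorentzian and at least $C^2$, and that the proper junction conditions hold. Then $[R]$ is a continuous tensor along $\Sigma$ with the algebraic symmetries of a Riemann tensor. For smooth hypersurfaces in four dimensions it has six allowed components \cite{MS}. We shall see that roughness reduces this number.

Call a Euclidean unit covector $\nu$ a {\it limiting normal} at $p$ if, for every $\epsilon>0$, the points of $\Sigma$ within distance $\epsilon$ of $p$ at which $n/|n|$ is $\epsilon$-close to $\nu$ form a set of positive measure. Let $r(p)\geq1$ be the dimension of the span of the limiting normals. Thus $r=1$ where $\Sigma$ is $C^1$, $r=2$ on an ordinary crease, and $r\geq3$ where three independent faces meet. At every point of non-differentiability, $r\geq2$.

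Take the exterior derivative of the second equation in (\ref{lift}), and use (\ref{chain}) and (\ref{comm}). The result is $[R_{\alpha\beta\lambda\mu}]e_a^\lambda e_b^\mu=0$ a.e. By continuity, every limiting normal at $p$ belongs to the linear space
\[
K_p=\left\{\nu:\ \nu_\sigma[R_{\alpha\beta\lambda\mu}]+\nu_\lambda[R_{\alpha\beta\mu\sigma}]+\nu_\mu[R_{\alpha\beta\sigma\lambda}]=0\ \mbox{ at }p\right\}.
\]

\begin{theorem}\label{phys}
At every $p\in\Sigma$ we have $\dim K_p\geq r(p)$, and the Israel conditions $\nu^\alpha[G_{\alpha\beta}]=0$ hold for all $\nu\in K_p$. Thus $[R]$ has at most $N(N-1)/2$ independent components. Moreover:
\begin{enumerate}
\item If $K_p$ contains two independent covectors $\nu,\nu'$, only one discontinuity is allowed: $[R]=\kappa\,(\nu\wedge\nu')\otimes(\nu\wedge\nu')$ for some number $\kappa$. If in addition the Ricci tensor is continuous at $p$, then $[R]=0$ at $p$.
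\item If $\dim K_p\geq3$, then $[R]=0$ at $p$.
\end{enumerate}
\end{theorem}
\pf The Israel conditions follow by contracting the equation defining $K_p$ twice. That equation says that each two-form $[R_{\alpha\beta\,\cdot\,\cdot}]$ is divisible by $\nu$. By pair symmetry, $[R]$ is then determined by the symmetric array $[R](v,v_a,v,v_b)$, where $\nu(v)=1$ and the $v_a$ form a basis of $\ker\nu$.

A two-form divisible by three independent covectors vanishes. One divisible by $\nu$ and $\nu'$ is a multiple of $\nu\wedge\nu'$, and pair symmetry gives the stated form of $[R]$. Its Ricci contraction is
\[
\kappa\left\{(\nu\cdot\nu)\,\nu'\otimes\nu'-(\nu\cdot\nu')(\nu\otimes\nu'+\nu'\otimes\nu)+(\nu'\cdot\nu')\,\nu\otimes\nu\right\}.
\]
In Lorentzian signature no two-plane is totally null, so this vanishes only if $\kappa=0$.\eop

As an illustration, let a perfect fluid be matched to vacuum in four dimensions, and let $r(p)\geq2$. The Israel conditions force the pressure to vanish at $p$. If the density did not vanish, $K_p$ would be orthogonal to the fluid velocity, and we could take $\nu,\nu'$ orthonormal and spacelike. Then $[G]=-\kappa(g-\nu\otimes\nu-\nu'\otimes\nu')$ would have rank zero or two, whereas the energy-momentum tensor of dust has rank one. So the density must vanish at the edges of the body.

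The remaining discontinuity does occur, even on very rough hypersurfaces. Let $V^+$ be a small piece of the unit sphere bounded by any Lipschitz graph, and let $M^-$ be the Euclidean plane. Equations (\ref{lift}) are now linear ordinary differential equations with bounded coefficients, which describe the rolling of the sphere along the curve. Solve them with an isometry as initial value. Then $\Theta$ is a Lipschitz field of isometries, and its continuity implies that $\phi(\Sigma^+)$ is locally a Lipschitz graph. With $\ell^-=\Theta\ell^+$ and the appropriate side $V^-$, the proper junction conditions hold. The product with two-dimensional Minkowski space is a $C^{1,1}$ spacetime with $[R]\neq0$ across a hypersurface which may be nowhere $C^1$.

This example also shows that the Lichnerowicz conditions in their traditional form, with a metric which is $C^1$ and also $C^2$ up to $\Sigma$ from each side, are too restrictive here. For such a metric, $[\partial_\lambda\partial_\mu g_{\alpha\beta}]$ is continuous and annihilates $e_a^\lambda$. It therefore vanishes wherever $r\geq2$, and so does $[R]$.

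We finish by proving that a purely gravitational shock, of any order, must have a smooth front.

\begin{theorem}\label{front}
Let $g^\pm$ be smooth and Lorentzian. Suppose that the proper junction conditions hold and that the Ricci tensor is continuous across $\Sigma$, as it is for two vacuum spacetimes.
\begin{enumerate}
\item If $[\nabla^jR]=0$ near $p$ for $j<m$, and $[\nabla^mR]\neq0$ at $p$, then $\Sigma^\pm$ and $\phi$ are smooth near $p$.
\item If no non-empty open subset of $\Sigma^+$ is a smooth hypersurface, then there is a $C^\infty$ matching.
\end{enumerate}
\end{theorem}
\pf For the first assertion, we show that the direction of $n$ is a.e.\ given by a smooth function of $(x,\phi,\Theta)$.

If $m=0$, Theorem \ref{phys} gives $\dim K_p=1$. Choose $N-1$ of the linear equations defining $K_p$ which are independent at $p$. They remain independent nearby, their coefficients are smooth functions of $(x,\phi,\Theta)$, and $n$ satisfies them a.e. Cramer's rule gives the direction of $n$.

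If $m\geq1$, then (\ref{chain}) and (\ref{DT}) give $e_a^\lambda T^{(m)}_\lambda=0$ a.e.\ near $p$. Fix the other indices so that the covector $T^{(m)}_\lambda$ is non-zero at $p$. This covector is a smooth function of $(x,\phi,\Theta)$ and is proportional to $n$.

In both cases, let $u$ be the function whose graph is $\Sigma^+$. The equation $\partial_au=-n_a/n_0$, where $n_\mu$ are coordinate components, together with (\ref{lift}), expresses all first derivatives of the Lipschitz functions $(u,\phi,\Theta)$ a.e.\ as smooth functions of $(\xi,u,\phi,\Theta)$. By iteration these functions are smooth. Since $\Theta$ is invertible, $\Sigma^-$ is smooth as well.

For the second assertion, suppose that some $[\nabla^mR]$ is not identically zero, and take the least such $m$. The first assertion gives a smooth open piece of $\Sigma^+$, contrary to the hypothesis. Hence (\ref{higher}) holds for all $j$, and Theorem \ref{main} applies with $k=\infty$.\eop

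In particular, a horizon with a dense set of non-differentiable points, such as those of \cite{CG}, cannot carry a shock of any order between two smooth vacuum regions.

\section{Appendix.}
We record the formula used in Theorem \ref{shell}. In a chart, consider finite sums $\alpha$ of forms $f_0\,df_1\wedge\dots\wedge df_q$ with Lipschitz $f_i$. This class is closed under exterior products. It is also closed under the distributional derivative, which sends such a form to $df_0\wedge df_1\wedge\dots\wedge df_q$ and obeys the Leibniz rule. Let $\alpha_\Sigma$ be the form on $\Sigma$ obtained by restricting each $f_i$ to $\Sigma$ before differentiating it. Then
\begin{equation}
d(\theta\alpha)=\theta\,d\alpha+d\theta\wedge\alpha_\Sigma .\label{stokes}
\end{equation}
The last term does not depend on how $\alpha_\Sigma$ is extended to transverse directions, since $d\theta$ is proportional to $n$.

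After multiplication by a test form, (\ref{stokes}) reduces to
\[
\int_{V^+}df_0\wedge\dots\wedge df_{N-1}=\int_{\partial V^+}f_0\,df_1\wedge\dots\wedge df_{N-1}
\]
for Lipschitz functions, with $f_0$ of compact support. Both sides are invariant under orientation-preserving bi-Lipschitz changes of variables, so we may take $V^+$ to be a half-space. The mollified functions satisfy the identity by Stokes' theorem. They converge uniformly, with bounded Lipschitz constants, both in the half-space and on its boundary. Jacobian minors are weak-$*$ continuous under this convergence, so both sides pass to the limit. Formula (\ref{stokes}) also shows that $\alpha_\Sigma$ does not depend on the chosen representation of $\alpha$.

\begin{thebibliography}{99}
\bibitem{HE} S.W. Hawking and G.F.R. Ellis, {\it The Large Scale Structure of Space-Time}, Cambridge University Press (1973), Proposition 6.3.1.
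\bibitem{GR} M. Gadioux and H.S. Reall, Creases, corners and caustics: properties of non-smooth structures on black hole horizons, arXiv:2303.15512.
\bibitem{CG} P.T. Chru\'sciel and G.J. Galloway, Commun. Math. Phys. {\bf 193} (1998) 449; arXiv:gr-qc/9611032.
\bibitem{MS} M. Mars and J.M.M. Senovilla, Geometry of general hypersurfaces in spacetime: junction conditions, Class. Quantum Grav. {\bf 10} (1993) 1865; arXiv:gr-qc/0201054.
\bibitem{Da} G. Darmois, M\'emorial des Sciences Math\'ematiques {\bf 25}, Gauthier-Villars (1927).
\bibitem{L} A. Lichnerowicz, {\it Th\'eories Relativistes de la Gravitation et de l'\'Electromagn\'etisme}, Masson (1955).
\bibitem{I} W. Israel, Nuovo Cimento B {\bf 44} (1966) 1.
\bibitem{CD} C.J.S. Clarke and T. Dray, Class. Quantum Grav. {\bf 4} (1987) 265.
\bibitem{BI} C. Barrab\`es and W. Israel, Phys. Rev. D {\bf 43} (1991) 1129.
\bibitem{MSV} M. Mars, J.M.M. Senovilla and R. Vera, Lorentzian and signature changing branes, arXiv:0705.3380.
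\bibitem{M} M. Mars, Constraint equations for general hypersurfaces and applications to shells, arXiv:1303.4575.
\bibitem{S1} J.M.M. Senovilla, Equations for general shells, arXiv:1805.03582.
\bibitem{MOS} M. Manzano, A. Ohanyan and R. Steinbauer, Generalizing the Penrose cut-and-paste method: null shells with pressure and energy flux, arXiv:2508.00231.
\bibitem{LM} P.G. LeFloch and C. Mardare, Definition and stability of Lorentzian manifolds with distributional curvature, arXiv:0712.0122.
\bibitem{S2} J.M.M. Senovilla, Junction conditions for general gravitational theories, arXiv:2603.04645.
\bibitem{T} J.P.W. Taylor, Junction conditions at a corner, Class. Quantum Grav. {\bf 21} (2004) 3705.
\bibitem{RT} M. Reintjes and B. Temple, On the optimal regularity implied by the assumptions of geometry I: connections on tangent bundles, arXiv:1912.12997.
\bibitem{W} H. Whitney, Trans. Amer. Math. Soc. {\bf 36} (1934) 63.
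\bibitem{St} E.M. Stein, {\it Singular Integrals and Differentiability Properties of Functions}, Princeton University Press (1970).
\bibitem{J} F. John, Rotation and strain, Comm. Pure Appl. Math. {\bf 14} (1961) 391.
\bibitem{Re} Yu.G. Reshetnyak, Siberian Math. J. {\bf 8} (1967) 631.
\bibitem{Gu} L.G. Gurov, Stability of Lorentz transformations in $n$-dimensional space, Siberian Math. J. {\bf 21} (1980) 183; Stability of pseudo-isometries, Trudy Inst. Mat. Sib. Otd. AN SSSR {\bf 14} (1989) 89.
\bibitem{Br} M. Braun, $p$-Harmonic gauge and the regularity of spacetime isometries, arXiv:2611.29643.
\bibitem{GT} R. Geroch and J. Traschen, Phys. Rev. D {\bf 36} (1987) 1017.
\end{thebibliography}
\end{document}
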